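# A short proof of the local inverse bound for finite mixing measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wei, Mukherjee and Nguyen proved that, under a weak linear independence condition, the distance defined by a class Φ of test functions controls both a sharp power of a Wasserstein distance and the moment differences between finite mixing measures. This theorem underlies their optimal uniform rates for minimum Φ-distance estimators. Their proof is a multiscale induction over the Heinrich–Kahn coarse-graining tree. We give a short, self-contained proof under the same hypotheses and in every dimension. The tree is replaced by one observation: multiplying a signed measure by an affine function that vanishes at an atom deletes that atom. We also recover their two-sided global moment comparison and correct the local form of its upper bound.

## 1. The theorem

Let $\Theta\subset\mathbb R^q$ be compact. Let $\mathcal G_k$ be the set of probability measures on $\Theta$ with at most $k$ atoms, and let $W_p$ be the Wasserstein distance of order $p$. Fix $1\le k_0\le k$ and put
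$$r=2(k-k_0)+1 .$$
This is the number $2d_1-1$ of [WMN].

For a compact set $A$, let $C^s(A)$ denote the functions that are $C^s$ on some open set containing $A$, and put
$$\|f\|_{s,A}=\max_{|\alpha|\le s}\ \sup_A|D^\alpha f| .$$
For a finitely supported signed measure $\mu$ and a class $\Phi$ of real functions, write
$$\mu f=\int f\,d\mu,\qquad \|\mu\|_\Phi=\sup_{\phi\in\Phi}|\mu\phi|,\qquad M_s(\mu;a)=\max_{|\alpha|\le s}\Big|\int (x-a)^\alpha\,d\mu(x)\Big| .$$

**Definition** [WMN, §2.4]. The class $\Phi$ is an *$(r,k_0,k)$ linear independent domain*, abbreviated $\mathrm{LI}(k_0,k)$, if $\Phi\subset C^r(\Theta)$ and the following holds. For all distinct $a_1,\dots,a_\ell\in\Theta$ and all integers $m_1,\dots,m_\ell$ with
$$k_0\le \ell\le 2k-k_0,\qquad 1\le m_i\le r+1,\qquad 2k_0\le\sum_i m_i\le 2k, \tag{1}$$
the equations
$$\sum_{i=1}^{\ell}\sum_{|\alpha|<m_i}c_{i\alpha}D^\alpha\phi(a_i)=0\quad\text{for all }\phi\in\Phi,\qquad \sum_{i=1}^{\ell}c_{i0}=0 \tag{2}$$
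force every $c_{i\alpha}$ to be zero.

**Theorem 1** (Wei–Mukherjee–Nguyen). *Suppose that $\Phi$ satisfies $\mathrm{LI}(k_0,k)$ and that $G_0\in\mathcal G_k$ has exactly $k_0$ atoms. Fix an integer $s\ge1$ and a point $b\in\mathbb R^q$. There are $\varepsilon>0$ and $C<\infty$ such that*
$$W_r^r(G,H)+M_s(G-H;b)\le C\,\|G-H\|_\Phi \tag{3}$$
*for all $G,H\in\mathcal G_k$ within $W_1$-distance $\varepsilon$ of $G_0$.*

*If $\Phi$ satisfies $\mathrm{LI}(1,k)$, this conclusion holds for every $k_0\le k$ and every such $G_0$.*

The Wasserstein part of (3) is the theorem of [WMN, §2.4], stated there as the positivity of a limit inferior. The moment part with $s=r$ is parts (a) and (b) of the theorem of [WMN, §2.5].

The last sentence of Theorem 1 is immediate from the rest. Any pattern allowed by (1) for some $k_0$ is also allowed for $k_0=1$, so $\mathrm{LI}(1,k)$ implies $\mathrm{LI}(k_0,k)$.

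## 2. Previous work and what is new

**Known results.** Inverse bounds with one measure fixed go back to Chen [C], Nguyen [N], and Ho and Nguyen [HN]. Their method is to normalise a hypothetical bad sequence and extract a linear relation among derivatives. We use this method too.

When both measures move, cancellation can make the main terms of a Taylor expansion much smaller than the usual bound on its remainder. Heinrich and Kahn [HK, Theorem 6.3] overcame this for $q=1$ and distribution functions, by arranging the atoms in a tree according to their rates of collision. Wei, Mukherjee and Nguyen extended that argument to prove Theorem 1; see also the survey [NW]. I know of no other proof of Theorem 1 in its full generality.

Other methods apply to particular classes $\Phi$. Wu and Yang [WY] compare $W_1$ with moments on the line by polynomial interpolation. Doss, Wu, Yang and Zhou [DWYZ] reach higher dimensions by projection, and prove a two-sided moment comparison for Gaussian location mixtures. Hundrieser et al. [HMLM] give local moment comparisons for uniform atomic measures. In a different direction, Le et al. [L+] prove multivariate bounds for a partial transport loss under the more restrictive hypothesis of strong identifiability.

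**What is new.** The contribution is the proof in Section 3. The proof in [WMN, Appendices A.3, A.4 and A.6] uses:

- an ordering of all pairwise distances into asymptotic scales, and the resulting ultrametric tree;
- an asymptotic formula for $W_r^r$ on that tree, adapted from [HK];
- a simultaneous induction over the tree for several estimates on Taylor coefficients and remainders;
- a uniform lower bound for multivariate confluent Vandermonde matrices;
- a case distinction at the root, and a second argument for moments.

None of these is needed here. Lemma 2 bounds the Taylor remainder by the *signed* moments of a cluster of atoms, whatever the geometry inside the cluster. One limiting argument then controls all smooth test functions at once, and both parts of (3) follow by choosing test functions. The proof uses only calculus, compactness and elementary probability.

**Credit for the ingredients.** Lemma 2 iterates Hadamard's lemma. In one dimension it amounts to Newton's interpolation formula. In general it can also be deduced from Kergin interpolation [K], which [GS] and [AL] use to handle colliding points in the study of Gaussian fields.

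Lemma 4 is a finite-support analogue of Rio's comparison of Wasserstein and Zolotarev distances [R]; see [BB] for order two in $\mathbb R^q$. Its choice of a projection follows [DWYZ]. Both lemmas are proved in full below.

## 3. Proof of Theorem 1

Let $K$ be the convex hull of $\Theta$, and define
$$Z_r(\mu)=\sup\{|\mu f| : f\in C^r(K),\ \|f\|_{r,K}\le1\}.$$
We show that, up to constants, $Z_r(G-H)$ lies between the two sides of (3).

### 3.1. Moments control smooth test functions

**Lemma 2.** *Let $A$ be a compact convex subset of the closed ball of radius $R$ about a point $a\in\mathbb R^q$, and let $s\ge0$. If the signed measure $\nu$ is supported on at most $s+1$ points of $A$, then*
$$|\nu f|\le C_s\,\|f\|_{s,A}\,M_s(\nu;a)\qquad\text{for all } f\in C^s(A),$$
*where $C_s$ depends only on $s,q,R$.*

*Proof.* We use induction on $s$. We may assume that $\nu$ has an atom $z$. If $s=0$, then $\nu f=f(z)\nu(A)$, so $C_0=1$ works.

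For $s\ge1$, write
$$f(x)=f(z)+\sum_{j=1}^q(x_j-z_j)f_j(x),\qquad f_j(x)=\int_0^1(\partial_jf)\big(z+t(x-z)\big)\,dt .$$
Differentiation under the integral gives $f_j\in C^{s-1}(A)$ and $\|f_j\|_{s-1,A}\le\|f\|_{s,A}$.

The measure $d\nu_j=(x_j-z_j)\,d\nu$ has no atom at $z$, so it has at most $s$ atoms. Since $x_j-z_j=(x_j-a_j)-(z_j-a_j)$, it satisfies
$$M_{s-1}(\nu_j;a)\le(1+R)\,M_s(\nu;a).$$
Now $\nu f=f(z)\nu(A)+\sum_j\nu_jf_j$. The induction hypothesis gives the claim with $C_s=1+q(1+R)C_{s-1}$. ∎

### 3.2. The limiting argument

**Proposition 3.** *Suppose that $\Phi$ satisfies $\mathrm{LI}(k_0,k)$ and that $G_0$ has exactly $k_0$ atoms. Then there is $C<\infty$ such that*
$$Z_r(G-H)\le C\,\|G-H\|_\Phi \tag{4}$$
*for all $G,H\in\mathcal G_k$ sufficiently close to $G_0$ in $W_1$.*

*Proof.* Otherwise there are $G_n,H_n\to G_0$ in $\mathcal G_k$ such that $\mu_n=G_n-H_n$ satisfies
$$Z_r(\mu_n)>n\,\|\mu_n\|_\Phi. \tag{5}$$

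*Group the atoms by their limits.* List the atoms of $G_n$ as a $k$-tuple, repeating atoms if necessary, and do the same for $H_n$. Pass to a subsequence along which all $2k$ entries converge. Let $a_1,\dots,a_\ell\in\Theta$ be the distinct limits, and let $m_i$ be the number of entries tending to $a_i$. Thus $\sum_i m_i=2k$.

Since $G_n,H_n\to G_0$, every atom of $G_0$ is the limit of an entry of each tuple. So at least $k_0$ of the $m_i$ are at least $2$. It follows that $k_0\le\ell\le2k-k_0$ and $m_i\le 2k-2(k_0-1)=r+1$. Hence (1) holds.

For large $n$, choose disjoint closed balls $B_{ni}$ centred at $a_i$, with radii at most $1$ and tending to $0$, such that $B_{ni}$ contains the $m_i$ entries tending to $a_i$. Let $\mu_{ni}$ be the restriction of $\mu_n$ to $B_{ni}$. It has at most $m_i$ atoms, and $\mu_n=\sum_i\mu_{ni}$.

*Normalise.* Put
$$d_n=\max_i M_{m_i-1}(\mu_{ni};a_i).$$
Lemma 2, applied to each $\mu_{ni}$ with $A=K$ and $s=m_i-1\le r$, gives $Z_r(\mu_n)\le Cd_n$. By (5), we have $d_n>0$ and $\|\mu_n\|_\Phi/d_n\to0$.

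Along a further subsequence, the limits
$$c_{i\alpha}=\lim_{n\to\infty}\frac1{\alpha!\,d_n}\int(x-a_i)^\alpha\,d\mu_{ni}(x),\qquad |\alpha|<m_i,$$
exist. They are not all zero, by the definition of $d_n$. Also $\sum_ic_{i0}=0$, because $\mu_n$ has total mass zero.

*Pass to the limit.* Fix $\phi\in\Phi$, and let $T_i$ be its Taylor polynomial of degree $m_i-1$ at $a_i$. The derivatives of $\phi-T_i$ of order at most $m_i-1$ are continuous near $a_i$ and vanish at $a_i$. Hence $\|\phi-T_i\|_{m_i-1,B_{ni}}\to0$. Lemma 2, now with $A=B_{ni}$ and $R=1$, gives
$$\mu_{ni}(\phi-T_i)=o(d_n).$$
Therefore
$$\lim_{n\to\infty}\frac{\mu_n\phi}{d_n}=\lim_{n\to\infty}\sum_i\frac{\mu_{ni}T_i}{d_n}=\sum_i\sum_{|\alpha|<m_i}c_{i\alpha}D^\alpha\phi(a_i). \tag{6}$$
The left side is zero because $\|\mu_n\|_\Phi/d_n\to0$. The $c_{i\alpha}$ do not depend on $\phi$, so they form a nonzero solution of (2). This contradicts $\mathrm{LI}(k_0,k)$. ∎

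### 3.3. Smooth test functions control transport

**Lemma 4.** *For all $G,H\in\mathcal G_k$,*
$$W_r^r(G,H)\le C\,Z_r(G-H),$$
*where $C$ depends only on $q,k,r$ and $\operatorname{diam}\Theta$.*

*Proof.* Let $X$ be the union of the two supports. There are $c=c(q,k)>0$ and a unit vector $u$ such that
$$|u\cdot(x-y)|\ge c\,|x-y|\qquad\text{for all }x,y\in X.$$
Indeed, for a uniformly random unit vector $u$, each of the at most $\binom{2k}2$ pairs violates this with probability $\mathbb P(|u_1|<c)$. This tends to $0$ with $c$, so a union bound applies.

Label $X=\{y_1,\dots,y_N\}$ so that the numbers $t_j=u\cdot y_j$ increase. For $j<N$, put
$$h_j=t_{j+1}-t_j>0,\qquad w_j=\big|(G-H)\{y_1,\dots,y_j\}\big| .$$

Couple $G$ and $H$ by quantiles in this order. That is, take $U$ uniform on $(0,1)$, let $Y$ be the first $y_j$ with $G\{y_1,\dots,y_j\}\ge U$, and define $Y'$ in the same way from $H$ and the same $U$. The gap $(t_j,t_{j+1})$ lies between $u\cdot Y$ and $u\cdot Y'$ with probability $w_j$. Minkowski's inequality gives
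$$c\,W_r(G,H)\le\|u\cdot(Y-Y')\|_{L^r}\le\sum_{j<N}h_jw_j^{1/r}. \tag{7}$$

Fix a smooth function $\psi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put
$$g_j(x)=h_j^r\,\psi\Big(\frac{u\cdot x-t_j}{h_j}\Big).$$
For $|\alpha|\le r$ we have $|D^\alpha g_j|\le h_j^{r-|\alpha|}\sup|\psi^{(|\alpha|)}|$. Since $h_j\le\operatorname{diam}\Theta$, this gives $\|g_j\|_{r,K}\le C$. Hence
$$h_j^rw_j=|(G-H)g_j|\le C\,Z_r(G-H).$$
Substituting this in (7), which has fewer than $2k$ terms, proves the lemma. ∎

### 3.4. Conclusion

The finitely many monomials $(x-b)^\alpha$ with $|\alpha|\le s$ belong to $C^r(K)$, so $M_s(G-H;b)\le CZ_r(G-H)$. Together with Lemma 4, this gives
$$W_r^r(G,H)+M_s(G-H;b)\le C\,Z_r(G-H)\qquad\text{for all }G,H\in\mathcal G_k. \tag{8}$$
Combining (8) with Proposition 3 proves Theorem 1. ∎

## 4. Consequences

The proof of the main theorem is complete. This section derives the statements that accompany it in [WMN]. Their minimax lower bound and their pointwise theory are separate results and are not treated here.

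### 4.1. Global bounds and estimation rates

Say that $\Phi$ *distinguishes* $\mathcal G_k$ if $\|G-H\|_\Phi>0$ for all $G\ne H$ in $\mathcal G_k$.

**Corollary 5.** *Suppose that $\Phi$ distinguishes $\mathcal G_k$.*

*(a) If $\Phi$ satisfies $\mathrm{LI}(k_0,k)$ and $G_0$ has $k_0$ atoms, then (3) holds for all $G\in\mathcal G_k$ near $G_0$ and all $H\in\mathcal G_k$.*

*(b) If $\Phi$ satisfies $\mathrm{LI}(1,k)$, then (3) holds with $r=2k-1$ for all $G,H\in\mathcal G_k$.*

*Proof.* By (8), it suffices to prove (4) for these pairs. If it fails, there are $G_n,H_n$ satisfying (5), with $G_n\to G_0$ in case (a). Since $Z_r(G_n-H_n)\le2$, we have $\|G_n-H_n\|_\Phi\to0$.

The space $\mathcal G_k$ is compact, so we may assume that both sequences converge. Each $\phi$ is continuous and $\Phi$ distinguishes $\mathcal G_k$, so the two limits are the same measure $G_\infty$.

In case (a), $G_\infty=G_0$, which contradicts Proposition 3. In case (b), Proposition 3 applies at $G_\infty$ with some exponent $r'\le2k-1$. Since $Z_{2k-1}\le Z_{r'}$, this again contradicts (5). ∎

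Given data from the mixture with mixing measure $G^*\in\mathcal G_k$, let $\bar t_\phi$ be an estimate of $G^*\phi$. A *minimum $\Phi$-distance estimator* $\hat G$ minimises $\sup_\phi|G\phi-\bar t_\phi|$ over $G\in\mathcal G_k$. Put $\Delta=\sup_\phi|G^*\phi-\bar t_\phi|$. The triangle inequality gives $\|\hat G-G^*\|_\Phi\le2\Delta$, so Corollary 5 yields
$$W_r^r(\hat G,G^*)+M_s(\hat G-G^*;b)\le C\Delta .$$
This holds for every sample, uniformly over $G^*$ near $G_0$ in case (a) and over all $G^*\in\mathcal G_k$ in case (b). Taking probabilities or expectations gives the uniform convergence bounds of [WMN, §2.3].

### 4.2. The upper moment bound

Call $\Phi$ *$C^r$-bounded* if each $\phi\in\Phi$ agrees on $\Theta$ with some $f\in C^r(K)$, with $\|f\|_{r,K}$ bounded uniformly in $\phi$. In that case $\|\mu\|_\Phi\le CZ_r(\mu)$ for all finitely supported $\mu$ on $\Theta$.

For convex $\Theta$, it suffices that the derivatives of order at most $r$ be uniformly bounded on $\Theta$. For general $\Theta$, uniform bounds on a fixed neighbourhood suffice, after multiplication by a fixed cutoff function. The upper bound in [WMN, §2.5] assumes bounded derivatives on $\Theta$ and a common modulus of continuity for the top derivatives. We read the latter, like differentiability, on a neighbourhood of $\Theta$. Taylor's formula then gives the required uniform bounds.

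**Corollary 6.**

*(a) If $\Phi$ is $C^{2k-1}$-bounded, then*
$$\|G-H\|_\Phi\le C\,M_{2k-1}(G-H;b)\qquad\text{for all }G,H\in\mathcal G_k.$$

*(b) If $\Phi$ is $C^r$-bounded and $G_0$ has $k_0$ atoms, the same inequality holds for all $G,H\in\mathcal G_k$ near $G_0$.*

*Proof.* The measure $G-H$ has at most $2k$ atoms, so Lemma 2 gives
$$Z_{2k-1}(G-H)\le C\,M_{2k-1}(G-H;b). \tag{9}$$
This proves (a).

For (b), it suffices to apply Proposition 3 to the class $\{(x-b)^\alpha:|\alpha|\le2k-1\}$. We check that this class satisfies $\mathrm{LI}(k_0,k)$ by the standard Hermite interpolation argument, which is also used in [WMN].

Suppose that (2) has a nonzero solution, and choose $c_{i\beta}\ne0$ with $|\beta|$ maximal. By linearity, the first equation in (2) holds for all polynomials of degree at most $2k-1$. In particular, it holds for
$$P(x)=(x-a_i)^\beta\prod_{j\ne i}\big((x-a_j)\cdot(a_i-a_j)\big)^{m_j}.$$
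For this polynomial the equation reads $c_{i\beta}\,\beta!\prod_{j\ne i}|a_i-a_j|^{2m_j}=0$, a contradiction. ∎

Suppose that $\Phi$ satisfies $\mathrm{LI}(1,k)$, distinguishes $\mathcal G_k$, and is $C^{2k-1}$-bounded. Then Lemma 4, inequality (9), and Corollaries 5(b) and 6(a) give the chain displayed in the introduction of [WMN]:
$$W_{2k-1}^{2k-1}(G,H)\le C_1M_{2k-1}(G-H;b)\le C_2\|G-H\|_\Phi\le C_3M_{2k-1}(G-H;b)$$
for all $G,H\in\mathcal G_k$.

**A correction.** Part (c) of the theorem in [WMN, §2.5] states the local upper bound with $M_r$ in place of $M_{2k-1}$. For $k_0=1$ the two statements coincide. For $k_0>1$ the version with $M_r$ is false in general.

To see this, take $k=k_0=2$, so that $r=1$. Let $\Theta=[-2,2]$, $\Phi=\{x,x^2,x^3\}$, and
$$G_t=\tfrac12\big(\delta_{-1-t}+\delta_{1+t+t^2}\big),\qquad 0\le t\le\tfrac12 .$$
Then $M_1(G_t-G_0;b)=t^2/2$, while testing against $x^2$ gives $\|G_t-G_0\|_\Phi\ge2t$. The ratio is unbounded as $t\downarrow0$. Corollary 6(b) is the corrected statement. The inverse bounds in Theorem 1 are unaffected.

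### 4.3. Integrated distances

In [WMN, §5.1], the supremum $\|\mu\|_\Phi$ is replaced by $\int_\Phi|\mu\phi|\,d\mathscr T(\phi)$ for a measure $\mathscr T$ on $\Phi$. In the definition of linear independence, "for all $\phi$" is then replaced by "for $\mathscr T$-almost all $\phi$". This covers the total variation distance between mixtures.

Our proof needs only one change. The limit (6) exists for almost every $\phi$, and Fatou's lemma gives
$$\int_\Phi\Big|\sum_i\sum_{|\alpha|<m_i}c_{i\alpha}D^\alpha\phi(a_i)\Big|\,d\mathscr T(\phi)\le\liminf_{n\to\infty}\frac1{d_n}\int_\Phi|\mu_n\phi|\,d\mathscr T(\phi)=0 .$$
This yields the same contradiction, so Theorem 1 holds for these distances as well.
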